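\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcS}{\mathcal S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

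\begin{document}

\title[Quaternionic forms and Picard numbers]{Quaternionic intersection forms and\\ Picard numbers of irregular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Castelnuovo--de Franchis inequality gives a linear lower bound for $b_2$ in terms of $b_1$ on a complex surface without pencils of genus at least two.
We prove that a surface in positive characteristic with supersingular Albanese variety and no pencil of genus greater than $b_1/4$ satisfies
$b_2\geq\rho\geq 1+\frac12(b_1+1)(\sqrt{4b_1+9}-3)$.
The surfaces of lines on Fermat threefolds show that the exponent $3/2$ and the leading coefficient $1$ are optimal in every positive characteristic.
In particular, no quadratic bound holds under this hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how small the second Betti number of a smooth projective surface $X$ can be in comparison with the first.
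We work over an algebraically closed field $k$ of characteristic $p>0$, and write $b_i(X)$ for the $\ell$-adic Betti numbers and $\rho(X)\leq b_2(X)$ for the Picard number.
Here a \textit{pencil} on $X$ is a morphism $f:X\to\Gamma$ onto a smooth projective curve with $f_*\mcO_X=\mcO_\Gamma$, and its \textit{genus} is that of $\Gamma$.
Ruled surfaces show that $b_2$ need not grow with $b_1$, so pencils of large genus have to be excluded.

The subject goes back to Castelnuovo and de Franchis.
They proved that a complex surface without pencils of genus at least two satisfies $h^{2,0}\geq b_1-3$ (see \cite[Chapter~IV]{bhpv}).
For the same surfaces, A.~Causin and G.~P.~Pirola \cite{cp} bounded $h^{1,1}$ from below by studying linear spaces of Hermitian matrices, and R.~Lazarsfeld and M.~Popa \cite{lp} did so by means of the BGG correspondence.
These bounds are linear in $b_1$, and their proofs depend on Hodge theory.

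The standard examples behave differently.
The symmetric square of a curve has $b_2=\binom{b_1}{2}+1$, and the product of two curves of the same genus has $b_2=b_1^2/4+2$.
The two pencils on the product have genus $b_1/4$, so that each of them supplies half of the first cohomology.
We refer to \cite{mp} for the geography of irregular surfaces over $\CC$.
The gap between linear bounds and quadratic examples leads to the following problem in positive characteristic.

\begin{prob}\label{prob}
Let $X$ be a surface over $k$ with no pencil of genus greater than $b_1(X)/4$.
Must $b_2(X)$ be at least quadratic in $b_1(X)$?
If not, what is the least possible order of growth?
\end{prob}

We answer the first question in the negative.
We answer the second, including the leading coefficient, when the Albanese variety is \textit{supersingular}, i.e., isogenous to a power of a supersingular elliptic curve.
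In this case the N\'eron--Severi space of the Albanese variety is a space of quaternionic Hermitian matrices, and the intersection pairing of $X$ induces a quadratic form on it which vanishes on matrices of rank one.
We show that this property and the Hodge index theorem force a cubic inequality for the eigenvalues of the form.
The inequality is modelled on the Krein condition for strongly regular graphs (see Remark~\ref{rem: krein}).

For $n\geq0$, put
\[ \beta(n):=1+(n+1)\,\frac{\sqrt{4n+9}-3}{2}=n^{3/2}+O(n). \]
Theorems~\ref{thm: bound} and \ref{thm: fermat} give the following result.

\begin{thm}\label{thm: intro}
\begin{enumerate}
\item Let $X$ be a smooth projective surface over $k$ with supersingular Albanese variety and with no pencil of genus greater than $b_1(X)/4$.
Then
\[ b_2(X)\geq\rho(X)\geq\beta(b_1(X)). \]
\item There is a sequence of such surfaces with $b_1\to\infty$ and $b_2/\beta(b_1)\to1$.
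Moreover, every pencil on these surfaces has genus less than $\sqrt{b_1}/2$.
\end{enumerate}
\end{thm}

The surfaces in the second part parameterize the lines on Fermat threefolds of degree $q+1$, where $q$ is a power of $p$.
They were studied by R.~Cheng \cite{cheng1,cheng2}, and we quote their Betti numbers and the supersingularity of their Albanese varieties from his work.
We bound the genera of their pencils, and thereby show that they are asymptotically extremal.

The theorem has two limitations.
For an arbitrary Albanese variety, our lower bound applies only to its supersingular quotients, so the second question of Problem~\ref{prob} remains open in that generality.
Also, our examples do carry pencils of small genus, and we do not decide whether subquadratic growth occurs for surfaces with no pencil of genus at least two.
The corresponding statement for morphisms to abelian varieties is settled in Corollary~\ref{cor: sharp}.

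The plan of the paper is as follows.
Section~\ref{sec: forms} is linear algebra.
There we introduce \textit{admissible forms} (Definition~\ref{def: admissible}), prove the cubic inequality (Proposition~\ref{prop: cubic}), and deduce a bound for the rank (Corollary~\ref{cor: rank}).
In Section~\ref{sec: picard}, we attach an admissible form to a morphism from a variety of any dimension at least two to a supersingular abelian variety, and bound the Picard number (Theorem~\ref{thm: bound}).
The last section treats the surfaces of lines on Fermat threefolds (Theorem~\ref{thm: fermat}).

\section{Forms on quaternionic Hermitian matrices}\label{sec: forms}

In this section, we bound from below the rank of certain quadratic forms with one positive eigenvalue.

Let $\HH$ be the algebra of Hamilton quaternions, and fix an integer $g\geq2$.
We regard elements of $\HH^g$ as columns, and write $x^*$ for the conjugate transpose of a matrix $x$.
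For $x\in M_g(\HH)$, put $\Tr(x):=\re\sum_ix_{ii}$.
Then $\Tr(xy)=\Tr(yx)$ and $\Tr(x^*)=\Tr(x)$.
Let $J:=\{x\in M_g(\HH)\mid x^*=x\}$, which is a Euclidean space with the inner product $\Tr(xy)$.
The identity matrix is denoted by $1$.

\begin{defin}\label{def: admissible}
A symmetric $\RR$-bilinear form $B$ on $J$ is said to be \textit{admissible} if it satisfies the following conditions;
\begin{enumerate}
\item[(i)] $B(vv^*,vv^*)=0$ for any $v\in\HH^g$;
\item[(ii)] $B(vv^*,ww^*)\geq0$ for any $v,w\in\HH^g$; and
\item[(iii)] $B$ has at most one positive eigenvalue, counted with multiplicity.
\end{enumerate}
We say that $B$ is \textit{balanced} if $B(1,x)=\Tr(x)$ for any $x\in J$.
\end{defin}

Let $\SL_g(\HH)$ be the group of matrices of reduced norm one.
For $\gamma\in\SL_g(\HH)$, put
\[ B^\gamma(x,y):=B(\gamma^*x\gamma,\gamma^*y\gamma). \]
The admissible forms constitute a closed set which is stable under this action.
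The next lemma is a version of the minimal vector argument of Kempf and Ness \cite{kn}.

\begin{lem}\label{lem: balanced}
Let $B$ be an admissible form, and let $Z$ be the closure of $\{B^\gamma\mid\gamma\in\SL_g(\HH)\}$ in the Euclidean topology.
If $0\notin Z$, then there is a balanced admissible form $B_0$ with $\rank B_0\leq\rank B$.
\end{lem}
\begin{proof}
Every $B'\in Z$ is admissible and has rank at most $\rank B$.
By (ii) and the spectral theorem, $B'$ is non-negative on pairs of positive semidefinite matrices.
If $x,y\in J$ have operator norm at most one, then
\[ 0\leq B'(1+x,1\pm y)+B'(1-x,1\mp y)=2B'(1,1)\pm2B'(x,y). \]
Hence $|B'(x,y)|\leq B'(1,1)$.
The function $B'\mapsto B'(1,1)$ is therefore positive and proper on $Z$, and it attains its minimum at some $B_0\in Z$.

Let $x\in J$ with $\Tr(x)=0$.
Since $\exp(sx/2)\in\SL_g(\HH)$ for $s\in\RR$, the function $B_0(\exp(sx),\exp(sx))$ has a minimum at $s=0$.
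Thus $B_0(1,x)=0$.
After multiplying $B_0$ by a positive constant so that $B_0(1,1)=g$, it is balanced.
\end{proof}

For a symmetric bilinear form $B$ on $J$, let $\Phi:J\to J$ be the self-adjoint operator with $B(x,y)=\Tr(\Phi(x)y)$.
Take an orthonormal basis $u_0,\dots,u_N$ of $J$ with $\Phi(u_m)=\mu_mu_m$.
Then
\[ B(x,y)=\sum_{m=0}^N\mu_m\Tr(u_mx)\Tr(u_my). \]
Condition (i) relates $\Phi$ to the multiplication of matrices as follows.

\begin{lem}\label{lem: exchange}
If $B$ satisfies Definition~\ref{def: admissible} {\rm(i)}, then
\[ \sum_{m=0}^N\mu_mu_mxu_m=-\Phi(x+x^*) \]
for any $x\in M_g(\HH)$.
\end{lem}
\begin{proof}
We first note that a matrix $y\in M_g(\HH)$ with $w^*yw=0$ for all $w\in\HH^g$ is zero.
Indeed, put $c:=v^*yw$ and $c':=w^*yv$.
Applying the assumption to $v+wt$, we have $ct+\bar tc'=0$ for all $t\in\HH$.
Thus $c'=-c$, and $c$ anticommutes with $\mathbf i$, $\mathbf j$ and $\mathbf k$.
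An element which anticommutes with $\mathbf i$ and $\mathbf j$ commutes with $\mathbf k$, so $c=0$.

Since $\Tr(y\,vsv^*)=\re(v^*yv\,s)$, it follows that the matrices $vsv^*$ with $v\in\HH^g$ and $s\in\HH$ span $M_g(\HH)$ over $\RR$.
Hence we may assume that $x=vsv^*$.

Fix $w\in\HH^g$, and put $c_m:=v^*u_mw$ and $b:=B(vv^*,ww^*)$.
Condition (i) says that $\sum_m\mu_m(z^*u_mz)^2=0$ for all $z\in\HH^g$.
For $z=v+wt$, we have
\[ z^*u_mz=v^*u_mv+2\re(c_mt)+|t|^2w^*u_mw. \]
Taking the part of degree two in $t$, we obtain
\[ \sum_m\mu_m\re(c_mt)^2=-\frac b2|t|^2\qquad(t\in\HH). \]
Equivalently, the equation
\[ \sum_m\mu_m\,c_m\otimes c_m=-\frac b2\sum_{e\in\{1,\mathbf i,\mathbf j,\mathbf k\}}e\otimes e \]
holds in $\HH\otimes_\RR\HH$.
Since $\sum_e\bar ese=4\re(s)$ and $x+x^*=2\re(s)vv^*$, this gives
\[ w^*\Bigl(\sum_m\mu_mu_mxu_m\Bigr)w=\sum_m\mu_m\bar c_msc_m=-2\re(s)\,b=-w^*\Phi(x+x^*)w. \]
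As $w$ is arbitrary, the assertion follows from the first paragraph.
\end{proof}

For the rest of this section, let $B$ be balanced and admissible.
Then $\Phi(1)=1$, so we can take $u_0=g^{-1/2}\cdot1$ and $\mu_0=1$.
By condition (iii), we have
\[ \lambda_m:=-\mu_m\geq0\qquad(m=1,\dots,N). \]
We put $n:=2g$ and $\nu_m:=n\lambda_m$.
From now on, all sums run over the indices $1,\dots,N$.

\begin{prop}\label{prop: cubic}
With the above notation,
\[ \sum_m\nu_m=n(n+1)\quad\mbox{and}\quad\sum_m(\nu_m^3-3\nu_m^2)\leq n^2(n+1). \]
\end{prop}
\begin{proof}
Put $\Psi(x):=\sum_m\lambda_mu_mxu_m$ for $x\in M_g(\HH)$, and put $L_j:=\sum_m\lambda_m^j$.
By Lemma~\ref{lem: exchange}, we have
\begin{equation}\label{eq: psi}
\Psi(x)=\frac xg+\Phi(x+x^*).
\end{equation}
In particular,
\begin{equation}\label{eq: values}
\Psi(1)=\Bigl(\frac1g+2\Bigr)\cdot1,\qquad\Psi(u_m)=\Bigl(\frac1g-2\lambda_m\Bigr)u_m.
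\end{equation}
The trace of the first equation is $L_1=2g+1$, which is the first assertion.

We apply (\ref{eq: psi}) to $x=u_iu_j$, multiply by $x^*=u_ju_i$, and take the trace.
Since $\Tr(u_0u_iu_j)=g^{-1/2}\delta_{ij}$, we obtain
\begin{align}\label{eq: pair}
\Tr\bigl(\Psi(u_iu_j)u_ju_i\bigr)
&=\frac1g\Tr(u_i^2u_j^2)+\frac2g\delta_{ij}-2\sum_m\lambda_m\Tr(u_iu_ju_m)^2\\
&\leq\frac1g\Tr(u_i^2u_j^2)+\frac2g\delta_{ij}.\notag
\end{align}
Now we multiply (\ref{eq: pair}) by $\lambda_i\lambda_j\geq0$ and sum over $i$ and $j$.
By the cyclic invariance of the trace and (\ref{eq: values}), the left-hand side becomes
\begin{align*}
\sum_{i,j,m}\lambda_i\lambda_j\lambda_m\Tr(u_mu_iu_ju_mu_ju_i)
&=\sum_{i,j,m}\lambda_i\lambda_j\lambda_m\Tr\bigl((u_iu_mu_i)(u_ju_mu_j)\bigr)\\
&=\sum_m\lambda_m\Tr\bigl(\Psi(u_m)^2\bigr)\\
&=\frac{L_1}{g^2}-\frac{4L_2}g+4L_3.
\end{align*}
The right-hand side becomes
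\[ \frac1g\Tr\bigl(\Psi(1)^2\bigr)+\frac{2L_2}g=\frac{(2g+1)^2}{g^2}+\frac{2L_2}g. \]
Since $L_1=2g+1$ and $n=2g$, we conclude that
\[ L_3-\frac3nL_2\leq\frac{n+1}n. \]
Multiplication by $n^3$ gives the second assertion.
\end{proof}

\begin{cor}\label{cor: rank}
A balanced admissible form on $J$ has rank at least $\beta(2g)$.
\end{cor}
\begin{proof}
Let $r$ be the number of non-zero $\nu_m$, so that $\rank B=r+1$.
Put $\bar\nu:=\sum\nu_m^2/\sum\nu_m$.
By the Cauchy--Schwarz inequality,
\[ \sum_m\nu_m^3\geq\bar\nu^2\sum_m\nu_m\quad\mbox{and}\quad r\bar\nu\geq\sum_m\nu_m. \]
The first inequality and Proposition~\ref{prop: cubic} give $\bar\nu^2-3\bar\nu\leq n$.
Hence $\bar\nu\leq t+3$, where $t:=(\sqrt{4n+9}-3)/2$ is the positive root of $t(t+3)=n$.
The second inequality then gives $r\geq n(n+1)/(t+3)=(n+1)t$.
\end{proof}

\begin{ex}
Let $g=2h$, and write $x\in J$ as
$\left(\begin{smallmatrix}x_1&z\\z^*&x_2\end{smallmatrix}\right)$
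with blocks of size $h$.
The form given by
\[ B(x,x)=\frac2h\bigl(\Tr(x_1)\Tr(x_2)-\Tr(zz^*)\bigr) \]
is balanced and admissible.
The non-zero $\nu_m$ are $n$ with multiplicity one and $4$ with multiplicity $n^2/4$.
Hence equality holds in Proposition~\ref{prop: cubic} for every $h$.
For $h=1$ the rank is $6=\beta(4)$, so equality holds in Corollary~\ref{cor: rank} as well.
\end{ex}

\begin{rem}\label{rem: krein}
The quantity discarded in the proof of Proposition~\ref{prop: cubic} is a weighted sum of squares of structure constants.
This is the idea behind the Krein condition of Scott \cite{scott} (see also \cite{bv}).
The numbers match those of Mesner's negative Latin square graphs \cite{mesner}.
Such a graph has $n^2$ vertices and valency $(n+1)t$, and each edge lies in $t(t+3)-n\geq0$ triangles.
\end{rem}

\section{Intersection forms and Picard numbers}\label{sec: picard}

In this section, $X$ is an irreducible smooth projective variety over $k$ of dimension $d\geq2$, and $H$ is a very ample divisor on $X$.
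The first subsection constructs an admissible form from a morphism to a supersingular abelian variety.
The second verifies the hypothesis of Lemma~\ref{lem: balanced} for this form, and deduces the lower bound for $\rho(X)$.

\subsection{The intersection form of a morphism}

\begin{defin}
Let $A$ be an abelian variety.
A morphism $a:X\to A$ is said to be \textit{generating} if $a(X)$ is not contained in a translate of a proper abelian subvariety.
The \textit{curve rank} $c(a)$ of a generating morphism is the largest dimension of an abelian variety $A'$ admitting a surjective homomorphism $\pi:A\to A'$ with $\dim\pi(a(X))\leq1$.
\end{defin}

\begin{rem}\label{rem: pencil}
\begin{enumerate}
\item[(i)] Composition with an isogeny preserves the property of being generating and the curve rank.
\item[(ii)] The Albanese morphism is generating, and its curve rank is the largest genus of a pencil on $X$ (or zero if there is no pencil).
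Indeed, if $\pi(a(X))$ is a curve, then the Stein factorization of $\pi\circ a$ gives a pencil $X\to\Gamma$, and $\pi$ factors through a surjection $\Jac(\Gamma)\to A'$.
Conversely, a pencil $X\to\Gamma$ induces a surjection $\Alb(X)\to\Jac(\Gamma)$ under which $X$ has an image of dimension at most one.
\end{enumerate}
\end{rem}

Fix a supersingular elliptic curve $E$ over $k$ with origin $o$.
The algebra $D:=\End(E)\otimes\QQ$ is a definite quaternion algebra over $\QQ$, and we identify $D\otimes\RR$ with $\HH$.
We recall the following description of divisors on $E^g$ (see \cite[\S\S20--21]{mumford}).
The product polarization identifies $\NS(E^g)\otimes\QQ$ with $J_\QQ:=J\cap M_g(D)$.
The pull-back by an endomorphism $\gamma\in M_g(\End(E))$ is $x\mapsto\gamma^*x\gamma$.
For a column $v\in\End(E)^g$, the pull-back of the class of $o$ under the homomorphism $v^*:E^g\to E$ is $vv^*$.

\begin{defin}
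The \textit{intersection form} of a morphism $a:X\to E^g$ is the $\RR$-bilinear form $B_a$ on $J$ given by
\[ B_a(x,y):=(a^*x\cdot a^*y\cdot H^{d-2})\qquad(x,y\in J_\QQ). \]
\end{defin}

\begin{lem}\label{lem: admissible}
The form $B_a$ is admissible, and $\rank B_a\leq\rho(X)$.
\end{lem}
\begin{proof}
For $v\in\End(E)^g$, the class $a^*(vv^*)$ is the pull-back of a point on a curve.
Hence it is nef and has square zero.
This proves conditions (i) and (ii) for vectors in $D^g$, and they hold in general by continuity.
Condition (iii) follows from the Hodge index theorem on a smooth surface cut out by $d-2$ general members of $|H|$.
Finally, $B_a$ is the pull-back of a form on $\NS(X)\otimes\RR$, so its rank is at most $\rho(X)$.
\end{proof}

\subsection{A lower bound for the Picard number}

The curve rank concerns only subspaces defined over $D$, whereas Lemma~\ref{lem: balanced} concerns a real orbit.
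To pass between them we use the following theorem of Kempf \cite[\S4]{kempf}.
Let a connected reductive group $G$ over a perfect field $K$ act linearly on a finite-dimensional $K$-vector space, and let $v$ be a $K$-rational vector.
If $0$ lies in the Zariski closure of the orbit of $v$ over an algebraic closure of $K$, then there is a one-parameter subgroup $\chi$ of $G$, defined over $K$, with $\lim_{t\to0}\chi(t)v=0$.

\begin{lem}\label{lem: semistable}
Let $g\geq2$, and let $a:X\to E^g$ be a generating morphism with $c(a)\leq g/2$.
Then $0$ is not in the closure of $\{B_a^\gamma\mid\gamma\in\SL_g(\HH)\}$.
\end{lem}
\begin{proof}
Suppose the contrary.
Let $G$ be the algebraic group over $\QQ$ of elements of reduced norm one in $M_g(D)$.
It is a form of $\SL_{2g}$, and $G(\RR)=\SL_g(\HH)$.
Since $B_a$ is rational, Kempf's theorem gives a one-parameter subgroup $\chi$ of $G$ over $\QQ$ with $\lim_{t\to0}B_a^{\chi(t)}=0$.
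The weight spaces of $\chi$ in $D^g$ are $D$-subspaces.
Hence
\[ \chi(t)=\delta^{-1}\diag(t^{w_1},\dots,t^{w_g})\,\delta,\qquad w_1+\dots+w_g=0, \]
for some $\delta\in\GL_g(D)$ and integers $w_i$.
After multiplying $\delta$ by a positive integer, we may assume that it is an isogeny of $E^g$.

Write $\delta\circ a=(f_1,\dots,f_g)$.
Each $f_i:X\to E$ is non-constant because $a$ is generating.
Let $e_i\in J$ be the $i$-th diagonal matrix unit, and put $x_i:=\delta^*e_i\delta$.
Then $\chi(t)^*x_i\chi(t)=t^{2w_i}x_i$, and so
\[ B_a^{\chi(t)}(x_i,x_j)=t^{2(w_i+w_j)}(f_i^*o\cdot f_j^*o\cdot H^{d-2}). \]
The last intersection number is positive if $(f_i,f_j):X\to E^2$ is surjective.
Therefore
\begin{equation}\label{eq: weights}
w_i+w_j>0\quad\mbox{whenever $(f_i,f_j)$ is surjective.}
\end{equation}

We write $i\sim j$ if $(f_i,f_j)$ is not surjective.
This means that $f_i^*k(E)$ and $f_j^*k(E)$ have the same algebraic closure in $k(X)$, so $\sim$ is an equivalence relation.
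For an equivalence class $I$, the image of $(f_i)_{i\in I}:X\to E^I$ is a curve.
Hence $|I|\leq c(a)\leq h:=\lfloor g/2\rfloor$.

Renumber the indices so that each class consists of consecutive integers, and let $\sigma$ be the permutation $i\mapsto i+h$ modulo $g$.
Since $|\sigma(i)-i|\geq h$, we have $i\not\sim\sigma(i)$ for every $i$.
By (\ref{eq: weights}), we obtain
\[ 0<\sum_{i=1}^g(w_i+w_{\sigma(i)})=0, \]
which is a contradiction.
\end{proof}

\begin{thm}\label{thm: bound}
Let $a:X\to A$ be a generating morphism to a supersingular abelian variety of dimension $g$.
If $c(a)\leq g/2$, then
\[ \rho(X)\geq\beta(2g)=1+(2g+1)\,\frac{\sqrt{8g+9}-3}2. \]
\end{thm}
\begin{proof}
The case $g=0$ is clear since $\beta(0)=1$.
The case $g=1$ does not occur, since then $c(a)=1$.
Let $g\geq2$.
By Remark~\ref{rem: pencil} (i), we may assume that $A=E^g$.
By Lemmas~\ref{lem: admissible}, \ref{lem: semistable} and \ref{lem: balanced}, there is a balanced admissible form of rank at most $\rho(X)$.
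The assertion follows from Corollary~\ref{cor: rank}.
\end{proof}

Since $b_1(X)=2\dim\Alb(X)$, Theorem~\ref{thm: bound} and Remark~\ref{rem: pencil} (ii) prove the first part of Theorem~\ref{thm: intro}.

\begin{ex}
A supersingular abelian surface has $b_1=4$ and $\rho=6$, so it attains the bound.
On the other hand, let $\Gamma$ be a curve of genus $g-1\geq1$ with supersingular Jacobian.
The surface $\Gamma\times E$ is embedded in its Albanese variety, and has $b_1=2g$ and $\rho=4g-2$.
Thus the hypothesis on pencils cannot be replaced by maximality of the Albanese dimension.
\end{ex}

\section{Lines on Fermat threefolds of degree $q+1$}

In \cite{cheng1,cheng2}, Cheng studied the linear subspaces of Fermat hypersurfaces of degree $q+1$, where $q$ is a power of $p$.
He related their parameter spaces to Deligne--Lusztig varieties of unitary groups, whose cohomology had been computed by Lusztig \cite{lusztig}.
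In this section, we show that the surfaces of lines obtained in this way make Theorem~\ref{thm: bound} asymptotically sharp.

\begin{defin}
Let $Y_q\subset\PP^4$ be the threefold defined by $x_0^{q+1}+\dots+x_4^{q+1}=0$, and let $S_q$ be the Fano scheme of lines on $Y_q$.
\end{defin}

We use the following facts from \cite{cheng1,cheng2}.
The scheme $S_q$ is an irreducible smooth projective surface, its Albanese variety is supersingular, and
\begin{equation}\label{eq: betti}
b_1(S_q)=q(q-1)(q^2+1),\qquad b_2(S_q)=(q^2+1)(q^4-q^3+1).
\end{equation}

\begin{thm}\label{thm: fermat}
For any power $q$ of $p$, the following hold:
\begin{enumerate}
\item[(i)] Every pencil on $S_q$ has genus at most $q(q-1)/2$.
\item[(ii)] There is a generating morphism $S_q\to E^{g'}$ of curve rank one, where $g':=q^3(q-1)/2$.
\end{enumerate}
\end{thm}

We need three lemmas for the proof.
For $v,w\in k^5$, put $v\cdot w:=\sum_iv_iw_i$, and let $v^{[j]}$ be the vector obtained from $v$ by raising each coordinate to the power $q^j$.
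We use the same notation for subspaces, and identify a line in $\PP^4$ with a two-dimensional subspace $L\subset k^5$.
Expanding $(sv+tw)^{[1]}\cdot(sv+tw)$ in $s$ and $t$, we see that $L$ lies on $Y_q$ if and only if $L^{[1]}\cdot L=0$.
For $x\in Y_q(\FF_{q^2})$, let $C_x\subset S_q$ be the set of lines through $x$.

The first two lemmas describe the boundary of the Deligne--Lusztig variety and are known in essence (cf.\ \cite{cheng1,lusztig}).
We include direct proofs.

\begin{lem}\label{lem: curves}
The set $C_x$ is the image of a smooth plane curve of degree $q+1$ under an injective morphism.
\end{lem}
\begin{proof}
Represent $x$ by a vector in $\FF_{q^2}^5$.
Since $x^{[2]}=x$, the conditions $x^{[1]}\cdot w=0$ and $w^{[1]}\cdot x=0$ on $w$ are equivalent.
They define a hyperplane $W$ containing $x$.
The line spanned by $x$ and $w$ lies on $Y_q$ if and only if $w\in W$ and $w^{[1]}\cdot w=0$.
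The Hermitian form over $\FF_{q^2}$ induced on $W/kx$ is non-degenerate.
Hence the last equation defines a smooth curve of degree $q+1$ in the plane $\PP(W/kx)$.
\end{proof}

\begin{lem}\label{lem: ample}
There is an effective ample divisor on $S_q$ whose support is contained in the union of the curves $C_x$.
\end{lem}
\begin{proof}
Let $\mcS$ be the tautological subbundle of rank two on $S_q$.
The determinant of the pairing $(v,w)\mapsto v^{[5]}\cdot w$ on its fibers is a section $\Delta$ of the ample line bundle $(\det\mcS^\vee)^{\otimes(q^5+1)}$.
It is enough to prove that $\Delta$ does not vanish at a line $L$ containing no $\FF_{q^2}$-point.

Both $L$ and $L^{[2]}$ are orthogonal to $L^{[1]}$.
They therefore lie in a common three-dimensional space, and there is a non-zero $z\in L$ with $z^{[2]}\in L$.
By the assumption on $L$, the vectors $z$ and $z^{[2]}$ form a basis of $L$.
Put $a_j:=z^{[j]}\cdot z$.
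Since $L^{[1]}\cdot L=0$, we have $a_1=a_3=0$.
In the basis $z,z^{[2]}$, the value of $\Delta$ is
\[ \det\begin{pmatrix}a_5&a_3^{q^2}\\a_7&a_5^{q^2}\end{pmatrix}=a_5^{q^2+1}. \]

Suppose that $a_5=0$, and let $U$ be the span of $z,z^{[2]},z^{[4]}$.
Each product $z^{[2i+1]}\cdot z^{[2j]}$ with $0\leq i,j\leq2$ is a power of $a_1$, $a_3$ or $a_5$.
Thus $U^{[1]}\cdot U=0$, and $2\dim U\leq5$.
It follows that $U=L$ and $L^{[2]}=L$.
Then $L$ is defined over $\FF_{q^2}$ and contains an $\FF_{q^2}$-point, which is a contradiction.
\end{proof}

Put $M:=\Hom(\Alb(S_q),E)\otimes\QQ$, which is a left $D$-vector space of dimension $g:=b_1(S_q)/2$.
For a pencil $f:S_q\to\Gamma$, let $M_f\subset M$ be the image of $\Hom(\Jac(\Gamma),E)\otimes\QQ$.
Its dimension over $D$ is at most the genus of $\Gamma$.

\begin{lem}\label{lem: finite}
Only finitely many subspaces $M_f$ arise from pencils of genus at least two.
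\end{lem}
\begin{proof}
Let $C\subset S_q$ be a smooth hyperplane section.
Since $\Jac(C)\to\Alb(S_q)$ is surjective, $M$ is a subspace of $\Hom(\Jac(C),E)\otimes\QQ$.
A pencil $f:S_q\to\Gamma$ is non-constant on $C$, and its restriction factors as $C\to\Gamma'\to\Gamma$, where the first map is separable and the second is purely inseparable.
The curves $\Gamma'$ and $\Gamma$ have the same genus, and $\Jac(\Gamma')\to\Jac(\Gamma)$ is an isogeny.
Hence $M_f$ is determined by the subfield $k(\Gamma')\subset k(C)$.
By the theorem of de Franchis and Severi, which holds in any characteristic (see \cite{kani}), there are only finitely many subfields containing $k$ of genus at least two over which $k(C)$ is separable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: fermat}]
(i) Let $f:S_q\to\Gamma$ be a pencil.
A fiber of $f$ has positive intersection number with the divisor in Lemma~\ref{lem: ample}, so $f$ is non-constant on some $C_x$.
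By Lemma~\ref{lem: curves}, $\Gamma$ is dominated by a smooth curve of genus $q(q-1)/2$.
This proves (i).

(ii) By (\ref{eq: betti}), we have $g'=g-q(q-1)/2$.
Let $M_1,\dots,M_r$ be the subspaces in Lemma~\ref{lem: finite}.
By (i), each of them has dimension at most $g-g'$.
We choose $\varphi_1,\dots,\varphi_{g'}\in M$ successively so that $\varphi_j$ lies outside $N_j:=D\varphi_1+\dots+D\varphi_{j-1}$ and outside every $N_j+M_i$.
This is possible because $M$ is not a finite union of proper $\QQ$-subspaces.
The span $M'$ of the $\varphi_j$ then has dimension $g'$, and $M'\cap M_i=0$ for all $i$.

After clearing denominators, the $\varphi_j$ define a surjection $\Alb(S_q)\to E^{g'}$, and hence a generating morphism $a:S_q\to E^{g'}$.
Clearly $c(a)\geq1$.
Suppose that $\pi:E^{g'}\to A'$ is a surjection such that $\dim A'\geq2$ and $\pi(a(S_q))$ is a curve.
As in Remark~\ref{rem: pencil} (ii), the surjection $\Alb(S_q)\to A'$ factors through the Jacobian of the base of a pencil $f$ of genus at least two.
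Hence $\Hom(A',E)\otimes\QQ$ injects into $M'\cap M_f=0$.
This is impossible, since $A'$ is a non-zero quotient of $E^{g'}$.
Therefore $c(a)=1$.
\end{proof}

We now compare these surfaces with the lower bound.

\begin{cor}\label{cor: sharp}
The surfaces $S_q$ satisfy the second part of Theorem~\ref{thm: intro}.
Moreover, the inequality of Theorem~\ref{thm: bound} remains asymptotically sharp for surfaces if the hypothesis $c(a)\leq g/2$ is strengthened to $c(a)=1$.
\end{cor}
\begin{proof}
Put $n:=b_1(S_q)$.
By (\ref{eq: betti}), the number $q(q-1)/2$ is less than both $n/4$ and $\sqrt n/2$.
Thus Theorem~\ref{thm: fermat} (i) gives the required bounds on pencils.
Equation (\ref{eq: betti}) also gives $b_2(S_q)=1+(n+1)q^2$.
By Theorem~\ref{thm: bound}, we obtain
\[ 1+(n+1)\,\frac{\sqrt{4n+9}-3}2\leq\rho(S_q)\leq b_2(S_q)=1+(n+1)q^2. \]
Since $n/q^4\to1$ as $q\to\infty$, the ratio of the two outer terms tends to $1$.
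For the morphisms in Theorem~\ref{thm: fermat} (ii), we have $2g'/n\to1$, and hence $\rho(S_q)/\beta(2g')\to1$.
\end{proof}

\end{document}
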